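# Descent along arbitrary formal coverings and along the adèles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann proved that coherent sheaves on a regular Noetherian scheme can be glued from the iterated completions along the strata of a strict normal crossings divisor. We prove this for every Noetherian scheme and every finite covering by locally closed subsets. The subsets need not be disjoint or partially ordered. The result holds for all quasi-coherent sheaves and all unbounded complexes, and over excellent schemes also for algebraic spaces and maps to algebraic stacks. We prove the same for Beilinson's adèles, extending Groechenig's adelic descent theorem. Both theorems follow from a pointwise criterion for descent. We also prove a version without Noetherian hypotheses.

## 1. Introduction

### Known results

Let $X$ be a regular Noetherian scheme, stratified by a strict normal crossings divisor. Hörmann [Hö, Main Theorem 7.6] showed that a coherent sheaf on $X$ amounts to coherent modules over the completions along the strata, with isomorphisms over the twofold iterated completions satisfying a cocycle condition. The strongest related results known to me are the following.

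* **One closed subset and its complement.** Gluing in this case is due to Artin, Ferrand–Raynaud [FR], Beauville–Laszlo [BL] and Moret-Bailly [MB]. Bhatt [Bh] treats complexes, and Hall–Rydh [HR] treat algebraic spaces and stacks.
* **Ordered decompositions.** Hennion–Porta–Vezzosi [HPV] glue perfect complexes, almost perfect complexes and torsors under smooth affine groups along a flag of closed substacks, in a stack locally of finite type over a field. Ayala–Mazel-Gee–Rozenblyum [AMR] recover a stable category stratified over a poset as a lax limit of its strata.
* **Adèles.** Groechenig [Gr] proved descent along Beilinson's adèles of a Noetherian scheme for perfect and almost perfect complexes, and for maps to Noetherian stacks with quasi-affine diagonal. In finite Krull dimension, Balchin–Greenlees [BG] give an adelic model of the whole derived category, and Kim [Ki] proves adelic descent for $K$-theory. Brav–Konovalov [BK] prove adelic descent for solid modules on schemes of finite type over $\mathbb Z$.

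### Statements

All schemes are quasi-compact and quasi-separated. For a scheme $T$, let $\mathrm{QCoh}(T)$ be the abelian category of quasi-coherent sheaves, $D(T)$ the unbounded quasi-coherent derived $\infty$-category, and $\mathrm{AlgSp}(T)$ the category of algebraic spaces of finite presentation over $T$.

Let $a:Y_\bullet\to X=Y_{-1}$ be an augmented simplicial scheme, and let $F$ be a contravariant functor on $X$-schemes. Put $F(Y_\bullet)=\lim_{[n]\in\Delta}F(Y_n)$. We say that $F$ *descends along $a$* if $a^*:F(X)\to F(Y_\bullet)$ is an equivalence. For ordinary categories, $F(Y_\bullet)$ is the usual category of descent data: an object on $Y_0$ and an isomorphism on $Y_1$ satisfying the cocycle condition on $Y_2$.

**Definition 1.1.** Let $X$ be Noetherian. We say that $a$ has *full descent* if the following hold.

1. $\mathrm{QCoh}$ descends along $a$ and along every base change of $a$. Coherent sheaves on $X$ correspond to descent data of finite presentation.
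2. $D$ descends along $a$ and along every base change of $a$.
3. If the local rings of $X$ are G-rings (for example, if $X$ is excellent), then $\mathrm{AlgSp}$ descends along $a$. So does $\mathrm{Hom}_X(-,\mathcal W)$ for every algebraic stack $\mathcal W$ locally of finite presentation over $X$.

A *formal covering* of a scheme $X$ is a finite family of pairs $(U_i,I_i)$ such that:

* $U_i$ is an affine open and $j_i:U_i\to X$ is affine (which is automatic if $X$ has affine diagonal);
* $I_i\subset\mathcal O(U_i)$ is a finitely generated ideal;
* the sets $Z_i=V(I_i)\subset U_i$ cover $X$.

Put $Y_\emptyset=X$. Inductively, let $\mathcal O_{i_0\dots i_n}$ be the $I_{i_n}$-adic completion of the coordinate ring of $Y_{i_0\dots i_{n-1}}\times_XU_{i_n}$, and let $Y_{i_0\dots i_n}$ be its spectrum. The schemes $Y_n=\coprod Y_{i_0\dots i_n}$ form a simplicial scheme over $X$ (see §5), the *formal nerve*.

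**Theorem A.** *The formal nerve of every formal covering of a Noetherian scheme has full descent.*

Hörmann's theorem is a special case of part (1). Corollary 5.1 removes the affineness conditions.

**Theorem B.** *Let $X$ be any Noetherian scheme, possibly non-separated or of infinite dimension, and let $\mathbb A_X^\bullet$ be Beilinson's cosimplicial ring of adèles. Then $\operatorname{Spec}\mathbb A_X^\bullet\to X$ has full descent. In particular,*
$$\mathrm{QCoh}(X)\simeq\lim_\Delta\mathrm{Mod}(\mathbb A^n_X),\qquad D(X)\simeq\lim_\Delta D(\mathbb A_X^n),$$
*where the first limit uses ordinary modules and underived tensor products.*

**Theorem C.** *Take a formal covering of any scheme $X$, and let $Y^{\rm der}_\bullet$ be the nerve formed with derived completions. Then $D$, perfect complexes, flat quasi-coherent sheaves and vector bundles descend along $Y_\bullet^{\rm der}\to X$. Moreover, $Y^{\rm der}_\bullet$ equals the ordinary formal nerve in each of the following cases.*

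*(a) The covering is pulled back from a Noetherian scheme $X_0$ along a flat affine morphism $X\to X_0$.*

*(b) $X=\operatorname{Spec}B$ for any ring $B$, with elements $f_1,\dots,f_s$ such that each $f_j$ is a nonzerodivisor modulo every subset of the others. The covering consists of the pairs $\big(\operatorname{Spec}B[f_j^{-1}:j\notin S],\,(f_j)_{j\in S}\big)$ for $S\subset\{1,\dots,s\}$.*

Case (b) includes, Zariski locally, relative strict normal crossings divisors over an arbitrary base. For $s=1$ it is the Beauville–Laszlo situation.

Theorems A and B follow from one criterion. Call $a$ *flat* if every $Y_n\to X$ is flat. The face maps need not be flat. Call $a$ *split* if it admits extra degeneracies.

**Definition 1.2.** Suppose $X=\operatorname{Spec}R$ with $R$ Noetherian local, with residue field $k$. A *formal splitting* of $a$ is a morphism $f:Y'_\bullet\to Y_\bullet$ of augmented simplicial schemes such that:

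* $Y'_\bullet\to Y'_{-1}$ is split;
* for all $n\ge-1$, the scheme $Y'_n$ is flat over $R$, the morphism $f_n$ is affine, and $f_n\otimes_Rk$ is an isomorphism.

For general Noetherian $X$, call $a$ *locally split* if its base change to each $\operatorname{Spec}\mathcal O_{X,x}$ has a formal splitting.

**Theorem D.** *Let $X$ be Noetherian and let $a:Y_\bullet\to X$ be flat.*

1. *$D$ descends along $a$ if and only if it descends along every fibre $Y_\bullet\otimes k(x)\to\operatorname{Spec}k(x)$. In that case it descends along every base change of $a$.*
2. *If $a$ is locally split, then $a$ has full descent.*

### What is new

Theorems A and C need no order on the pieces, unlike the results for flags and stratifications. For example, let $X\subset\mathbb A^2$ be the union of a line and a parabola meeting in two points $p,q$. The line minus $p$ and the parabola minus $q$ give a formal covering. Neither piece is open or closed, and each meets the closure of the other.

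Theorem B extends Groechenig's theorem to arbitrary modules, to arbitrary complexes, and to algebraic spaces. Over an excellent scheme it also allows stacks locally of finite presentation with no condition on the diagonal. For example, torsors under abelian schemes satisfy adelic descent. The statement for ordinary modules is not a formal consequence of the derived one, since an underived descent datum is not a priori a derived descent datum.

Two special cases are close to earlier work, and I do not claim them as essentially new: the derived statements for stratifications (compare [HPV], [AMR]), and the derived part of Theorem B in finite dimension (compare [BG]). I know of no earlier version of Theorem D. The two-piece gluing theorems are inputs to the proofs.

## 2. Cited results

**(S)** Every functor descends along a split augmented simplicial object [HTT, Lemma 6.1.3.16]. A splitting is preserved by base change along any morphism to the object in degree $-1$.

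**(F)** [St, Tag 0912] Let $R$ be Noetherian and $I$ an ideal. Let $(M_r)$ be an inverse system with surjective transition maps, where $M_r$ is a flat $R/I^r$-module. Then $M=\lim M_r$ is flat over $R$, and $Q\otimes_RM=\lim(Q\otimes_RM_r)$ for every finite $R$-module $Q$.

Next let $f:T'\to T$ be a morphism of algebraic spaces. Let $Z\subset T$ be a finitely presented closed subspace with complement $V$, and put $V'=f^{-1}(V)$. Assume that $f$ is an isomorphism over $Z$ and is Tor-independent of $Z\to T$. We call $(T,T',V,V')$ a *gluing square* and write
$$\Phi:F(T)\to F(T')\times_{F(V')}F(V).$$

**(G1)** [HR, Theorem E, Lemmas 3.1 and 3.2] A gluing square is a pushout of algebraic spaces. It remains a pushout after any base change $P\to T$ that is Tor-independent of $f$.

**(G2)** [HR, Theorem B(1)] If $f$ is flat, then $\Phi$ is an equivalence for $\mathrm{QCoh}$.

**(G3)** [HR, Theorems A and B(4)] Suppose $f$ is flat and $T$ is the spectrum of a G-ring. Then the square is a pushout of algebraic stacks, and $\Phi$ is an equivalence for algebraic spaces locally of finite presentation.

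In (G3), $\Phi$ is also an equivalence for $\mathrm{AlgSp}$ when $f$ is quasi-compact. Indeed, quasi-compactness and quasi-separatedness can be tested on the fpqc cover $T'\sqcup V\to T$.

## 3. Proof of Theorem D(1)

The assertion is Zariski local, so let $X=\operatorname{Spec}R$. We use a standard dévissage (compare [Ne]).

**(†)** *Suppose a class of $R$-modules contains all residue fields $k(\mathfrak p)$, is closed under filtered colimits, and has the two-out-of-three property for short exact sequences. Then it contains all modules.*

Indeed, every module is a filtered colimit of iterated extensions of modules $R/\mathfrak p$. Suppose $\mathfrak p$ is maximal such that $R/\mathfrak p$ is outside the class. Then $k(\mathfrak p)/(R/\mathfrak p)$ is in the class, because it is built from modules $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. Two-out-of-three gives a contradiction.

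Put $\mathcal D=D(Y_\bullet)$. The functor $a^*:D(R)\to\mathcal D$ is symmetric monoidal and preserves colimits. For an $R$-algebra $S$, flatness gives $D(Y_n\otimes_RS)=\mathrm{Mod}_{a_n^*S}(D(Y_n))$. Hence
$$D(Y_\bullet\otimes_RS)=\mathrm{Mod}_{a^*S}(\mathcal D).\tag{3.1}$$
Thus descent is stable under base change. This proves "only if" and the last assertion. Assume now that $D$ descends along every fibre.

*Full faithfulness.* The right adjoint of $a^*$ is $a_*M=\operatorname{Tot}R\Gamma(Y_n,M_n)$. Let $C(N)$ be the cone of $N\to a_*a^*N$. By flatness,
$$C(D^{\ge m})\subset D^{\ge m-1}.\tag{3.2}$$
On modules, $C$ commutes with filtered colimits. This holds because cohomology on each $Y_n$ does, and each cohomology group of the totalization involves only finitely many $n$.

By hypothesis $C(k(\mathfrak p))=0$. By (†), $C$ vanishes on modules, hence on bounded complexes. By (3.2), it vanishes on $D^+(R)$.

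For arbitrary $N$ we have $N=\lim_m\tau^{\ge-m}N$. We also have $a_n^*N=\lim_ma_n^*\tau^{\ge-m}N$, since $a_n^*$ is t-exact and $D(Y_n)$ is left complete. As $R\Gamma$ and $\operatorname{Tot}$ preserve limits, $C(N)=0$.

*Essential surjectivity.* The essential image $\mathcal E$ of $a^*$ is now a stable subcategory closed under colimits. Fix $M\in\mathcal D$, and consider the modules $N$ with $a^*N\otimes M\in\mathcal E$.

The object $a^*k(\mathfrak p)\otimes M$ is an $a^*k(\mathfrak p)$-module. By (3.1) and the hypothesis, it is the pullback of a complex of $k(\mathfrak p)$-modules, so it lies in $\mathcal E$. By (†), the class contains $N=R$. Hence $M\in\mathcal E$. ∎

*Remark.* The Noetherian hypothesis is needed. Let $(O,\mathfrak m)$ be a non-discrete valuation ring of rank one, and let $0\ne t\in\mathfrak m$. Over $R=O/t$, the module $N=\mathfrak m/t\mathfrak m$ is flat and nonzero, but its only fibre is zero. The constant simplicial scheme on the square-zero extension $R\oplus N$ is a counterexample.

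## 4. Proof of Theorem D(2)

Let $a$ be flat and locally split. Its fibres are split, so part (2) of Definition 1.1 follows from (S) and Theorem D(1).

In the rest of this section, $F$ is one of $\mathrm{QCoh}$, $\mathrm{AlgSp}$ and $\mathrm{Hom}_X(-,\mathcal W)$. In the last two cases we assume that the local rings of $X$ are G-rings.

### 4.1. Gluing along a non-flat morphism

Let $(R,\mathfrak m,k)$ be a local ring of $X$, with punctured spectrum $V$. Let $f:T'\to T$ be an affine morphism of flat $R$-schemes such that $f\otimes_Rk$ is an isomorphism. Consider
$$\Phi:F(T)\to F^{\rm gl}(T):=F(T')\times_{F(T'_V)}F(T_V).$$
Since $f$ need not be flat, (G2) and (G3) do not apply. We prove a weaker statement that suffices.

Locally on $T$, the morphism $f$ is given by a map $B\to B'$ of flat $R$-algebras. For every $R$-module $N$ and every $i>0$,
$$\operatorname{Tor}^B_i(N\otimes_RB,B')=\operatorname{Tor}_i^R(N,B')=0.\tag{4.1}$$
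In particular, $(T,T',T_V,T'_V)$ is a gluing square.

Flatness over $R$ also gives $B/\mathfrak m^rB\cong B'/\mathfrak m^rB'$ for all $r$. Hence
$$H\cong H\otimes_BB'\quad\text{for every $\mathfrak m$-power torsion $B$-module }H.\tag{4.2}$$

**Lemma 4.1.** *Let $\delta:M\to P$ be a map of $B$-modules with $\operatorname{Tor}_1^B(P,B')=0$. If $\delta$ is an isomorphism over $V$ and $\delta\otimes_BB'$ is an isomorphism, then $\delta$ is an isomorphism.*

*Proof.* The kernel and cokernel are $\mathfrak m$-power torsion. By (4.2), $\operatorname{coker}\delta=\operatorname{coker}(\delta\otimes B')=0$. The Tor hypothesis and (4.2) then give $\ker\delta=(\ker\delta)\otimes B'=\ker(\delta\otimes B')=0$. ∎

Call an object of $F(T)$ *constant* if it is pulled back from $\operatorname{Spec}R$.

**Lemma 4.2.** *Let $P,Q\in F(T)$ be constant and let $M\in F(T)$ be arbitrary. Then $\Phi$ induces bijections*
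$$\mathrm{Hom}(P,Q)\cong\mathrm{Hom}(\Phi P,\Phi Q),\qquad\mathrm{Isom}(M,P)\cong\mathrm{Isom}(\Phi M,\Phi P).$$

*Proof. Sheaves.* Locally $P=N\otimes_RB$. Put $P'=N\otimes_RB'$. By flatness over $R$ and (4.2), the map on local cohomology
$$H^i_{\mathfrak m}(P)=H^i_{\mathfrak m}(N)\otimes_RB\longrightarrow H^i_{\mathfrak m}(N)\otimes_RB'=H^i_{\mathfrak m}(P')$$
is bijective. Compare the exact sequence
$$0\to H^0_{\mathfrak m}(P)\to P\to\Gamma(V,P)\to H^1_{\mathfrak m}(P)\to0$$
with the one for $P'$. We obtain $P=P'\times_{\Gamma(V,P')}\Gamma(V,P)$. By adjunction, $\mathrm{Hom}(M,P)=\mathrm{Hom}(\Phi M,\Phi P)$ for every $M$. By (4.1) and Lemma 4.1, a map $u:M\to P$ is invertible whenever $\Phi u$ is.

*Algebraic spaces.* By (4.1), $P\to T$ is Tor-independent of $f$. So (G1) gives $\mathrm{Hom}(P,M)=\mathrm{Hom}(\Phi P,\Phi M)$ for every $M$.

Suppose $u:P\to M$ is such that $\Phi u$ is invertible. Every field-valued point of $T$ lifts to $T'$ or to $T_V$. Thus $u$ is an isomorphism on all fibres over $T$, so it is surjective and universally injective. It remains to show that $u$ is étale.

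Work over an affine open $\operatorname{Spec}B\subset T$. Choose étale charts $\operatorname{Spec}C\to M$ and $\operatorname{Spec}E\to P\times_M\operatorname{Spec}C$. Choose a finite presentation $E=C[x_1,\dots,x_r]/J$, and let
$$\delta:J/J^2\to E^r$$
be the differential. Since $\operatorname{Spec}E$ is étale over $P$, (4.1) gives $\operatorname{Tor}_1^B(E,B')=0$. Therefore $J\otimes_BB'$ is the ideal of the induced presentation of $E\otimes_BB'$ over $C\otimes_BB'$, and $\delta\otimes_BB'$ is the corresponding differential.

As $\Phi u$ is invertible, $C\to E$ is étale over $V$ and after tensoring with $B'$. So $\delta$ is invertible over $V$ and after tensoring with $B'$. By Lemma 4.1, $\delta$ is invertible. Hence $C\to E$ is étale.

*Maps to $\mathcal W$.* The isomorphisms between two objects of $F(T)$ are the sections of an algebraic space over $T$. So $\Phi$ is fully faithful by (G1). ∎

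### 4.2. Adding the closed point

**Proposition 4.3.** *Let $a:Y_\bullet\to\operatorname{Spec}R$ be flat, with a formal splitting $Y'_\bullet\to Y_\bullet$. If $F$ descends along $Y_{\bullet,V}\to V$, then $F$ descends along $a$.*

*Proof.* Applying §4.1 to each $Y'_n\to Y_n$ gives a commutative square
$$\begin{array}{ccc}
F(\operatorname{Spec}R)&\xrightarrow{\ a^*\ }&F(Y_\bullet)\\
{\scriptstyle\Phi}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\Psi}\\
F^{\rm gl}(\operatorname{Spec}R)&\longrightarrow&F(Y'_\bullet)\times_{F(Y'_{\bullet,V})}F(Y_{\bullet,V}),
\end{array}$$
where $\Psi$ is the limit of the functors $\Phi$ in degrees $n\ge0$.

The left arrow is an equivalence by (G2) or (G3), because $Y'_{-1}$ is flat over $R$. The bottom arrow is an equivalence by the hypothesis and (S), because $Y'_\bullet$ and $Y'_{\bullet,V}$ are split. Thus $\Psi a^*$ is an equivalence.

Sets of morphisms, and of isomorphisms, in a limit of categories are the limits of the termwise sets. By Lemma 4.2, $\Psi$ is fully faithful on the image of $a^*$. So $a^*$ is fully faithful.

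Given $M\in F(Y_\bullet)$, choose $N$ and an isomorphism $\Psi M\cong\Psi a^*N$. By Lemma 4.2, it lifts to an isomorphism $M\cong a^*N$. ∎

### 4.3. Globalization

**Lemma 4.4.** *If $F$ descends along the base change of $a$ to every $\operatorname{Spec}\mathcal O_{X,x}$, then $F$ descends along $a$.*

*Proof.* For $\mathrm{QCoh}$ we may assume that $X$ is affine. The right adjoint of $a^*$ sends $M$ to the equalizer of $\Gamma(Y_0,M_0)\rightrightarrows\Gamma(Y_1,M_1)$. This commutes with localization on $X$. So the invertibility of the unit and counit can be tested at each prime.

In the other two cases, $F$ takes cofiltered limits of schemes with affine transition maps to filtered colimits of categories [St, Tags 07SK and 0CMY]. Descent data involve only $Y_0,Y_1,Y_2$. Therefore the morphism of Zariski stacks given on opens by $F(U)\to F(Y_\bullet|_U)$ has stalk
$$F(\operatorname{Spec}\mathcal O_{X,x})\to F(Y_\bullet\times_X\operatorname{Spec}\mathcal O_{X,x})$$
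at $x$. A morphism of stacks that is an equivalence on all stalks is an equivalence. ∎

We now prove descent over $\operatorname{Spec}\mathcal O_{X,x}$ by induction on the finite number $\dim\mathcal O_{X,x}$. The local rings of the punctured spectrum are local rings of $X$ of smaller dimension. By induction and Lemma 4.4, $F$ descends over the punctured spectrum, which is empty in dimension zero. Proposition 4.3 completes the inductive step. Applying Lemma 4.4 once more shows that $F$ descends along $a$.

Two assertions of Definition 1.1(1) remain. First, $Y_0\to X$ is surjective because its fibres have sections. It is therefore an fpqc cover, on which finite presentation can be tested.

Second, stability under base change is a local question, so take $X=\operatorname{Spec}R$ and an $R$-algebra $S$. As in [Hö, Lemma 3.1], an object of $\mathrm{QCoh}(Y_\bullet\otimes_RS)$ is an object $M$ of $\mathrm{QCoh}(Y_\bullet)\simeq\mathrm{Mod}(R)$ with an $R$-algebra map $S\to\operatorname{End}(M)$. This is an $S$-module. Theorem D is proved. ∎

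## 5. Formal coverings

### Construction of the nerve

Take a formal covering of any scheme $X$. For a quasi-coherent $\mathcal O_X$-algebra $\mathcal B$, let $\Lambda_i\mathcal B$ be the $I_i$-adic completion of $\mathcal B(U_i)$.

Since $I_i$ is finitely generated, $\Lambda_i$ takes values in $I_i$-adically complete $\mathcal O(U_i)$-algebras. It has the right adjoint $G_i(C)=j_{i*}\widetilde C$. Put $L_i=G_i\Lambda_i$.

The functor $\Lambda=(\Lambda_i)_i$ has the right adjoint $(C_i)\mapsto\prod G_iC_i$, and the associated monad is $L=\prod_iL_i$. Its standard resolution is an augmented cosimplicial algebra
$$\mathcal A^n=L^{n+1}\mathcal O_X=\prod_{i_0,\dots,i_n}L_{i_n}\cdots L_{i_0}\mathcal O_X,\qquad n\ge-1.$$
The second equality holds because each $L_i$ preserves finite products. The formal nerve is $Y_\bullet=\operatorname{Spec}_X\mathcal A^\bullet$. Its face maps omit one index.

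As for every adjunction, the counit gives extra codegeneracies on $\Lambda\mathcal A^\bullet$. Hence each $\Lambda_i\mathcal A^\bullet$ is split, and so is $L_i\mathcal A^\bullet$. The unit $\mathrm{id}\to L_i$ therefore gives a morphism of augmented simplicial schemes with split source,
$$Y_\bullet^{(i)}:=\operatorname{Spec}_XL_i\mathcal A^\bullet\longrightarrow Y_\bullet.\tag{5.1}$$

### Proof of Theorem A

The completion of a Noetherian ring along an ideal is Noetherian and flat, and it does not change the quotient by that ideal. By induction, all $Y_n$ and $Y_n^{(i)}$ are Noetherian and flat over $X$. The maps (5.1) are affine and are isomorphisms over $Z_i$.

Given $x\in X$, choose $i$ with $x\in Z_i$. The base change of (5.1) to $\operatorname{Spec}\mathcal O_{X,x}$ is a formal splitting. Theorem D(2) applies. ∎

### Hörmann's theorem as a special case

Suppose the $Z_i$ form a stratification, ordered by $i\le j$ if $Z_i\subset\overline{Z_j}$. We always have $L_iL_i=L_i$. All closed points of $\operatorname{Spec}\Lambda_i\mathcal B$ lie over $Z_i$. If this scheme has a point over $Z_j$, then $Z_i$ meets $\overline{Z_j}$. Thus $L_jL_i=0$ unless $i\le j$.

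A descent datum therefore consists of $\mathcal O_i$-modules, with isomorphisms over $\mathcal O_{ij}$ for $i<j$ that satisfy the cocycle condition for $i<j<l$. Hörmann's theorem is Zariski local. On a small affine open, his strata give a formal covering, and his rings are our $\mathcal O_{i_0\dots i_n}$ with the indices reversed. So Theorem A contains his theorem.

### Removing the affineness conditions

Let $X$ be any Noetherian scheme, and let $\{Z_i\}$ be any finite covering by locally closed subsets. A *piece* is a pair $\alpha=(i,U)$, where $U$ is an affine open in which $Z_i\cap U$ is closed. We equip it with the radical ideal of $Z_i\cap U$.

Call a tuple of pieces *small* if their opens lie in a common affine open. For a small tuple, the ring $\mathcal O_{\alpha_0\dots\alpha_n}$ is defined as above and does not depend on that common open.

**Corollary 5.1.** *$\mathrm{QCoh}(X)$ is equivalent to the category of the following data:*

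* *an $\mathcal O_\alpha$-module $M_\alpha$ for each piece;*
* *an isomorphism $M_\alpha\otimes_{\mathcal O_\alpha}\mathcal O_{\alpha\beta}\cong M_\beta\otimes_{\mathcal O_\beta}\mathcal O_{\alpha\beta}$ for each small pair, satisfying the cocycle condition for small triples.*

*Coherent sheaves correspond to data with all $M_\alpha$ finitely generated.*

*Proof.* Let $\mathcal C$ be this category. For an affine open $U$, let $\mathcal C(U)$ be the analogous category for the pieces in $U$. It is the limit of the descent categories of the finite families of pieces that form a formal covering of $U$. By Theorem A, $\mathcal C(U)\simeq\mathrm{QCoh}(U)$.

The restriction functor $\mathcal C\to\lim_U\mathcal C(U)\simeq\mathrm{QCoh}(X)$ is fully faithful, since on both sides a morphism is a family of maps of the $M_\alpha$ compatible over all small pairs. It is also left inverse to the pullback $\mathrm{QCoh}(X)\to\mathcal C$. Hence both functors are equivalences. Coherence is tested on each $U$. ∎

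## 6. Adèles: proof of Theorem B

We recall the construction from [Be], [Hu, §2] and [Gr, §1]. Write $x\le y$ if $x\in\overline{\{y\}}$, and let $j_{rx}:\operatorname{Spec}\mathcal O_{X,x}/\mathfrak m_x^r\to X$ be the natural map.

To a set $\Sigma$ of chains $x_0\le\dots\le x_n$ one attaches an exact functor $\mathbb A(\Sigma,-)$ on $\mathrm{QCoh}(X)$ that commutes with filtered colimits. For coherent $M$,
$$\mathbb A(\Sigma,M)=\prod_{x\in X}\lim_r\mathbb A({}_x\Sigma,\ j_{rx*}j_{rx}^*M).\tag{6.1}$$
Here ${}_x\Sigma$ is the set of chains that belong to $\Sigma$ after appending $x$. For $n=0$, the inner term means $M_x/\mathfrak m_x^rM_x$ if $x\in\Sigma$, and zero otherwise.

Write $\mathbb A^n_X(M)$ when $\Sigma$ consists of all chains, and put $\mathbb A^n_X=\mathbb A_X^n(\mathcal O_X)$. We use the following standard facts from these sources.

* $\mathbb A_X^\bullet$ is a cosimplicial subring of the product of its local factors, which are indexed by chains. A finite partition of the set of chains decomposes $\mathbb A^n_X(M)$ as a product.
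* In terms of (6.1), the last coface $\mathbb A_X^n\to\mathbb A_X^{n+1}$ is induced by the maps $\mathcal O_X\to j_{rx*}j_{rx}^*\mathcal O_X$.
* For $U$ open, restriction $\mathbb A_X^\bullet\to\mathbb A_U^\bullet$ is the projection to the factor given by the chains in $U$.
* For $U$ affine, $\mathbb A_U^\bullet$ is a cosimplicial flat $\mathcal O(U)$-algebra, and $\mathbb A_U^n(M)=M(U)\otimes_{\mathcal O(U)}\mathbb A_U^n$.

*The augmentation.* Put $Y_n=\operatorname{Spec}\mathbb A_X^n$. A chain lies in an open $U$ as soon as $x_0$ does. So a finite affine open cover of $X$ gives a cover of $Y_n$ by the open and closed subschemes $\operatorname{Spec}\mathbb A_U^n$. Their intersections are the schemes $\operatorname{Spec}\mathbb A^n_{U\cap U'}$.

The maps $\operatorname{Spec}\mathbb A_U^n\to U$ are compatible with shrinking the affine open $U$. They therefore glue to a flat augmentation $a:Y_\bullet\to X$, and
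$$\Gamma(Y_n,a_n^*M)=\mathbb A_X^n(M).\tag{6.2}$$

*The splitting.* Fix $x\in X$ and put $(R,\mathfrak m)=(\mathcal O_{X,x},\mathfrak m_x)$. The décalage $Y_{\bullet+1}\to Y_0$, augmented by the last vertex, is split. The last face maps, together with $a_0$ in degree $-1$, give a morphism from it to $Y_\bullet\to X$.

Let $Y'_\bullet$ be the base change of the décalage to the factor $Y'_{-1}=\operatorname{Spec}\widehat R\subset Y_0$. It is split, and we obtain a morphism
$$f:Y'_\bullet\to Y_\bullet\times_X\operatorname{Spec}R.$$
We check the remaining conditions of Definition 1.2. They are clear for $n=-1$, so let $n\ge0$.

The scheme $Y'_n$ is the part of $Y_{n+1}$ given by the chains ending in $x$. By (6.1), its coordinate ring is
$$B'=\lim_rB_r,\qquad B_r=\mathbb A^n_X\big(j_{rx*}(R/\mathfrak m^r)\big).$$
We may use all chains in the definition of $B_r$. Indeed, $j_{rx*}(R/\mathfrak m^r)$ is supported on $\overline{\{x\}}$, so chains with $x_n\not\le x$ contribute zero.

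The morphism $j_{rx}$ is affine. So (6.2) gives
$$\operatorname{Spec}B_r=Y_n\times_X\operatorname{Spec}R/\mathfrak m^r.$$
Thus $B_r$ is flat over $R/\mathfrak m^r$, and $B_r=B_{r+1}/\mathfrak m^rB_{r+1}$.

By the description of the last coface, the composite $\operatorname{Spec}B_r\to Y'_n\to Y_n$ is the projection. In particular, $B'=\lim B_r$ as $R$-algebras. By (F), $B'$ is flat over $R$ and $B'/\mathfrak mB'=B_1$. Hence $f_n$ is an isomorphism on closed fibres.

Finally, $f_n$ is affine because its source is affine and its target is separated, having a monomorphism to the affine scheme $Y_n$.

So $a$ is locally split, and Theorem D(2) applies. ∎

## 7. The non-Noetherian case: proof of Theorem C

Let $K_i$ be the Koszul complex on a finite set of generators of $I_i$. We use the following properties of derived completion [SAG, §7.3].

* On connective $E_\infty$-algebras over $\mathcal O(U_i)$, it is left adjoint to the inclusion of the derived complete ones.
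* The completion map becomes an equivalence after tensoring with $K_i$.
* Tensoring with $K_i$ detects equivalences between derived complete objects.

The construction of §5 therefore applies to connective $E_\infty$-algebras in $D(X)$. It defines the simplicial spectral scheme $Y_\bullet^{\rm der}$. It also gives morphisms $Y_\bullet^{(i)}\to Y_\bullet^{\rm der}$ with split source. Over $U_i$, the corresponding maps of algebras become equivalences after tensoring with $K_i$.

The next lemma is the known two-piece case (compare [Bh, Proposition 5.6] and [SAG, §7.4]). We include a proof of the form we need. All functors in it are derived.

**Lemma 7.1.** *Let $f:T'\to T$ be an affine morphism of spectral schemes, and let $j:V\to T$ be a quasi-compact open. Assume that $M\simeq f_*f^*M$ whenever $j^*M=0$. Then $\Phi:F(T)\to F(T')\times_{F(f^{-1}V)}F(V)$ is an equivalence for each of the four functors in Theorem C.*

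*Proof.* Let $\Gamma=\operatorname{fib}(\mathrm{id}\to j_*j^*)=\Gamma\mathcal O_T\otimes-$. The hypothesis gives $\Gamma M\simeq\Gamma f_*f^*M$ for all $M$. For $F=D$, the right adjoint of $\Phi$ sends $(M',M_V)$ to
$$M=f_*M'\times_{j_*j^*f_*M'}j_*M_V.$$
We have $j^*M=M_V$ and $\Gamma M=\Gamma f_*M'$. So the unit is an equivalence after applying $j^*$ and $\Gamma$, and hence is an equivalence.

If $M=0$, then $M_V=0$, so $f_*M'=\Gamma f_*M'=0$. The right adjoint is thus conservative, and $\Phi$ is an equivalence. It is symmetric monoidal, so it identifies the dualizable objects, which are the perfect complexes.

Suppose $M'$ and $M_V$ are flat. We show that $M$ is flat. Note first that if $E$ is discrete and $j^*E=0$, then $f^*E$ is discrete, because $f_*f^*E=E$.

Since $j_*$ has finite cohomological dimension, $\pi_qM=0$ for $q\ll0$. Suppose the lowest nonzero homotopy sheaf $E=\pi_qM$ has $q<0$. Then $j^*E=0$, so $\pi_qM'=f^*E\ne0$, a contradiction. Thus $M$ is connective.

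Let $H$ be a discrete quasi-coherent sheaf on $T$. Then $M\otimes j_*j^*H=j_*(M_V\otimes j^*H)$ is coconnective. The complex $\Gamma H$ is bounded and coconnective. For each of its homotopy sheaves $E$, the object $M\otimes E=f_*(M'\otimes f^*E)$ is discrete. So $M\otimes\Gamma H$ is coconnective too.

Hence $M\otimes H$ is discrete, and $M$ is flat. Vector bundles are the flat perfect objects. ∎

### Descent

We first construct quasi-compact opens
$$\emptyset=V_0\subset V_1\subset\dots\subset V_m=X$$
such that each $V_k\setminus V_{k-1}$ lies in some $Z_i$.

List the opens $U_i$ and $U_i\setminus Z_i$ as $O_1,\dots,O_N$, and put $S(x)=\{l:x\in O_l\}$. Enumerate the subsets $S_1,S_2,\dots$ of $\{1,\dots,N\}$ by non-increasing cardinality. Set
$$V_k=\{x:S(x)\in\{S_1,\dots,S_k\}\}=\bigcup_{h\le k}\bigcap_{l\in S_h}O_l.$$
The function $S(x)$ is constant on $V_k\setminus V_{k-1}$. So this difference lies in any $Z_i$ that it meets.

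Suppose $F$ descends over $V_{k-1}$, and choose $i$ with $V_k\setminus V_{k-1}\subset Z_i$. For $n\ge-1$, let $f$ be the restriction of $Y_n^{(i)}\to Y_n^{\rm der}$ over $V_k$, and let $V$ be the preimage of $V_{k-1}$ in its target.

We check the hypothesis of Lemma 7.1. Let $Q$ be the cone of $\mathcal O\to f_*\mathcal O$, and let $M$ vanish on $V$. We need $M\otimes Q=0$, and it suffices to check this over $V_k\cap U_i$. There $M=M\otimes R\Gamma_{I_i}\mathcal O$. The complex $R\Gamma_{I_i}\mathcal O$ is built from $K_i$ by shifts and colimits, and $K_i\otimes Q=0$. So $M\otimes Q=0$.

Lemma 7.1 now gives, for all $n\ge-1$,
$$F(Y_n^{\rm der}|_{V_k})\simeq F(Y^{(i)}_n|_{V_k})\times_{F(Y_n^{(i)}|_{V_{k-1}})}F(Y_n^{\rm der}|_{V_{k-1}}).$$
Each of the three augmented cosimplicial objects on the right is a limit diagram, two by (S) and one by induction. Hence so is the one on the left. This proves descent over $V_k$, and finally over $X$.

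### Comparison with ordinary completion

An ordinary $I_i$-adic completion $\widehat C$ is derived complete. So it equals the derived completion of $C$ provided that
$$K_i\otimes C\to K_i\otimes\widehat C\quad\text{is a quasi-isomorphism.}\tag{7.1}$$
It suffices to verify (7.1) at each step of the construction of the ordinary nerve. The simplicial structure maps then agree by the universal properties.

*Case (a).* Let $R$ be the ring of the corresponding affine open of $X_0$, and take the Koszul complex $K_i$ over $R$. By induction, $C$ is flat over $R$. By (F), $\widehat C$ is flat over $R$ and $\widehat C/I_i\widehat C=C/I_iC$.

On homology, (7.1) is the map $H_q(K_i)\otimes_RC\to H_q(K_i)\otimes_R\widehat C$. This is bijective because $I_i$ kills $H_q(K_i)$.

*Case (b).* Call a $B$-algebra $C$ *transversal* if, for every $T\subset\{1,\dots,s\}$, the Koszul complex $K(f_T;C)$ on $(f_j)_{j\in T}$ has homology only in degree zero. The ring $B$ is transversal, and localization preserves this property. It suffices to show that, for $C$ transversal, the $(f_S)$-adic completion $\widehat C$ is transversal and satisfies (7.1).

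A Koszul complex on positive powers of distinct $f_j$ is an iterated extension of copies of the Koszul complex on those $f_j$. So it too has homology only in degree zero. Put $J_r=(f_j^r:j\in S)$ and $C_r=C/(J_r,f_T)$. It follows that
$$K(f_T;C/J_r)\simeq K(f_T,f_S^r;C)\simeq K(f^r_{S\cap T};C_r),$$
compatibly with $r$.

The elements $f_j$ with $j\in S\cap T$ vanish in $C_r$. So the last complex has zero differential. In positive degrees its transition maps involve multiplication by these $f_j$, and hence vanish. In degree zero they are surjective.

We have $\widehat C=\lim C/J_r$. The Milnor sequence shows that $K(f_T;\widehat C)$ has homology $\lim_rC_r$, concentrated in degree zero. Thus $\widehat C$ is transversal. For $T=S$ we have $C_r=C/(f_S)$ for all $r$, which gives (7.1). ∎

## References

Theorem numbers refer to the arXiv versions where these are listed.

* [AMR] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Stratified noncommutative geometry*, arXiv:1910.14602.
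* [Be] A. Beilinson, *Residues and adeles*, Funct. Anal. Appl. 14 (1980).
* [BG] S. Balchin, J. P. C. Greenlees, *Adelic models of tensor-triangulated categories*, arXiv:1903.02669.
* [Bh] B. Bhatt, *Algebraization and Tannaka duality*, arXiv:1404.7483.
* [BK] C. Brav, G. Konovalov, *Beilinson–Parshin adeles via solid algebraic geometry*, arXiv:2403.08472.
* [BL] A. Beauville, Y. Laszlo, *Un lemme de descente*, C. R. Acad. Sci. Paris 320 (1995).
* [FR] D. Ferrand, M. Raynaud, *Fibres formelles d'un anneau local noethérien*, Ann. Sci. École Norm. Sup. 3 (1970).
* [Gr] M. Groechenig, *Adelic descent theory*, Compos. Math. 153 (2017); arXiv:1511.06271.
* [Hö] F. Hörmann, *Descent for coherent sheaves along formal/open coverings*, C. R. Math. 358 (2020), 577–594; arXiv:1603.02150 (2016 version).
* [HPV] B. Hennion, M. Porta, G. Vezzosi, *Formal gluing along non-linear flags*, arXiv:1607.04503.
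* [HR] J. Hall, D. Rydh, *Mayer–Vietoris squares in algebraic geometry*, arXiv:1606.08517.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [Hu] A. Huber, *On the Parshin–Beilinson adeles for schemes*, Abh. Math. Sem. Univ. Hamburg 61 (1991).
* [Ki] H. Kim, *Adelic descent for K-theory*, New York J. Math. 29 (2023), 1–28.
* [MB] L. Moret-Bailly, *Un problème de descente*, Bull. Soc. Math. France 124 (1996).
* [Ne] A. Neeman, *The chromatic tower for D(R)*, Topology 31 (1992).
* [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018 version.
* [St] The Stacks Project Authors, *The Stacks Project*.
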